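\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{invariant}[theorem]{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\bin}{bin}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{A Simple Space-Efficient Dynamic Dictionary for Multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dynamic dictionary for multisets holds up to $n$ elements, counted with multiplicity, from a universe of size $u$. It supports insertions, deletions and multiplicity queries. Bercea and Even proved that $(1+o(1))\,n\log(u/n)+O(n)$ bits suffice for every operation to take constant time with high probability.

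We give a simpler proof of this theorem. Elements are hashed into bins, and each bin is stored as one variable-length string. Unused capacity is then free, so a bin can be allowed many times its average load, and a crude moment bound controls the overflow. One construction serves all polynomial universes. The only data structure used as a black box is an ordinary hash table with $O(\log n)$ bits per key.

The space is within a factor $1+o(1)$ of the information-theoretic minimum for all $n\le u\le\poly(n)$. The known bound for counting filters follows as well.
\end{abstract}

\section{Introduction}
The subject of this paper is the maintenance of a multiset under insertions and deletions. A query asks for the number of copies of a given element. We know in advance that the multiset never contains more than $n$ copies in total, but a single element may account for any number of them.

A \emph{counting filter} solves an approximate version of the problem: it never reports too few copies, and it reports too many with probability at most $\eps$. By the reduction of Carter et al.~\cite{CFGMW}, a dictionary for multisets yields a counting filter.

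We measure space and time. A universe of size $u$ has $\binom{u+n}{n}$ multisets of cardinality at most $n$, so every dictionary needs
\[
\BB\triangleq\log\binom{u+n}{n}
\]
bits. The aim is to come close to this bound while spending constant time on every operation, with high probability (whp).

Arbitman, Naor and Segev~\cite{ANS10} achieved the corresponding aim for sets and asked about multisets. Bercea and Even~\cite{BE} answered their question with two constructions. For sparse multisets, they attach counters to a space-efficient dictionary for sets. For dense multisets, they use fixed-size bins and separate counter dictionaries, which they analyze by a weighted balls-into-bins experiment. Overflowing elements go to a cuckoo hash table that is modified to send them back when possible. The hashing relies on almost $k$-wise independent permutations with $k=n^{\Omega(1)}$.

The proof given here needs none of these components. Apart from an ordinary hash table, it uses only two standard tail inequalities.

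\subsection{Results}
As in~\cite{BE}, the universe size $u$ is a power of two and is polynomial in $n$. \emph{Overflow} means that the resources reserved at initialization turn out to be insufficient.\footnote{We also take $u\ge n$. A smaller universe can be embedded in one of size less than $2n$, for which the space is $O(n)$ bits.}

\begin{theorem}[dynamic multiset dictionary]\label{thm:dict}
Let $c\ge1$ be a constant integer and let $n\le u\le\poly(n)$. Multisets of cardinality at most $n$ over $\UU=\{0,1\}^{\log u}$ admit a dynamic dictionary with these properties:
(1)~On any sequence of at most $n^c$ insertions, deletions and multiplicity queries, it overflows with probability at most $n^{-c}$.
(2)~Barring overflow, each operation takes constant time in the worst case.
(3)~It occupies $(1+o(1))\,\BB\le(1+o(1))\,n\log(u/n)+O(n)$ bits.
\end{theorem}

This is Theorem~1 of~\cite{BE}, with a space bound that is sharper when $u=O(n)$. The $o(1)$ term is $O(\log\log n/\log^{1/5}n)$ throughout the range of $u$.

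We keep the familiar arrangement of a first level of bins and a small \emph{spare}. The simplification comes from how the bins are stored. If every bin has a fixed size, then its capacity must be $1+o(1)$ times its mean load. One then needs sharp concentration, both for the elements and for their counters. We instead encode each bin, counters included, as one string, and pay only for its actual length (Sec.~\ref{sec:array}).

The capacity can now exceed the mean load by a factor of $\log^{1/5}n$, and three things follow. First, Markov's inequality bounds the probability of finding a bin full, and constant-degree polynomials suffice for hashing into bins. Second, a bin of constant capacity is useful, which takes care of large universes. Third, an element is placed anew whenever it is updated and is left alone otherwise, so the spare needs no modification.

\begin{corollary}[dynamic counting filter]\label{cor:filter}
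For $n/u\le\eps<1$, there is a dynamic counting filter with properties (1) and (2) of Theorem~\ref{thm:dict} that occupies $(1+o(1))\,n\log(1/\eps)+O(n)$ bits. Each query overcounts with probability at most $\eps$.
\end{corollary}

\subsection{Related Work}
Raman and Rao~\cite{RR} gave a space-efficient dictionary for sets with expected amortized constant update time. Pagh, Pagh and Rao~\cite{PPR} extended it to multisets, with logarithmic time for multiplicity queries. For sets, worst-case constant time whp is due to~\cite{ANS10}, and Bender et al.~\cite{BFKKL} lowered the redundancy further. We do not use these dictionaries.

The individual ingredients of our proof are known; the contribution is the way they are combined. Lemma~\ref{lem:array} is due to Jansson, Sadakane and Sung~\cite{JSS}, and its method of grouping strings by length goes back to Munro~\cite{Munro}. We include a full proof. Our hash function is a pared-down form of the quotient hash function of Demaine et al.~\cite{DMPP}. From that paper we also take the ideas of hashing each part of the universe independently and of charging an overflow to the time of insertion. The code in Claim~\ref{claim:code} combines the ranking code of Ferragina and Venturini~\cite{FV} with the product-of-binomials bound familiar from~\cite{RRR}.

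Blandford and Blelloch~\cite{BB} build hash tables on top of variable-length arrays, with a constant-factor loss in space. A remark in~\cite{BE} suggests their array for the counters in the sparse case. The work closest in spirit to ours is that of Blelloch, Hu, Kuszmaul, Li and Zhou~\cite{BHKLZ}, who obtain succinct structures by placing wasteful ones in a dynamic entropy-encoded array. In particular, they store a multiset of fingerprints with constant time whp when $1/\eps$ is polylogarithmic, and with constant expected time when $\eps>1/\sqrt n$. Their array is a much stronger tool than Lemma~\ref{lem:array} and takes considerably more work to build.

\subsection{Paper Organization}
Sec.~\ref{sec:prelim} fixes the model and states the cited results. Sec.~\ref{sec:array} shows how to store variable-length strings. Theorem~\ref{thm:dict} is proved in Sec.~\ref{sec:dict}, and Corollary~\ref{cor:filter} in Sec.~\ref{sec:filter}.

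\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Definitions}
Logarithms are to base $2$, and $n$ is assumed to be sufficiently large. We write $[k]=\{0,\dots,k-1\}$. When $k$ is a power of two, we identify $[k]$ with $\{0,1\}^{\log k}$ and write $\oplus$ for bitwise exclusive or.

A \emph{multiset} assigns a nonnegative integer \emph{multiplicity} to each element. Its \emph{cardinality} is the sum of the multiplicities, and its \emph{support} consists of the elements of positive multiplicity. Let $\MM_t$ be the multiset after $t$ operations and let $\sigma_t$ be its support. Initially the multiset is empty. An \emph{update} of $x$ inserts or deletes one copy of $x$, and only existing copies may be deleted.

Let $L\triangleq\log(u/n)$. The inequalities $(a/b)^b\le\binom ab\le(ea/b)^b$ give
\begin{equation}\label{eq:B}
\max\{n,\,nL\}\le\BB\le nL+3n .
\end{equation}

\subsection{The Model}
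\runin{Memory Access Model.}
We use the word RAM with words of $\Theta(\log n)$ bits. All memory is reserved, and all tables are built, before the first operation. The tables count towards the space.

\runin{Success Probability.}
The sequence of operations is fixed independently of the dictionary's random choices. The designer chooses $c$. Hidden constants may depend on $c$ and on the degree of the polynomial that bounds $u$.

\runin{Hash Functions.}
For constant $k$, a random polynomial of degree less than $k$ over $\mathrm{GF}(u)$, with its output truncated to the required length, is a $k$-wise independent function with uniform values. It takes $O(\log n)$ bits and is evaluated in constant time.\footnote{Multiplication in $\mathrm{GF}(u)$ is bilinear over $\mathrm{GF}(2)$. Cut each operand into $O(1)$ pieces of at most $\frac14\log n$ bits. The product is then the exclusive or of $O(1)$ entries from tables of $O(\sqrt n\log n)$ bits in total.}

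\subsection{Cited Results}
The first result is the standard space-inefficient hash table; see~\cite{DM} or~\cite[Thm.~4.3]{ANS09}. Keys are stored explicitly, so a value can be kept next to each key.

\begin{fact}\label{fact:table}
For every constant $d$, there is a dictionary of $O(N\log N)$ bits for up to $N$ keys with values, each key and value having $O(\log N)$ bits, with the following guarantee. For any fixed sequence of at most $N^d$ insertions, deletions and lookups that respects the capacity $N$, with probability at least $1-N^{-d}$ all of them are carried out correctly in constant time each.
\end{fact}

\begin{fact}\label{fact:tail}
Let $Z=Z_1+\dots+Z_N$ and $\Delta>0$.

(a)~\textup{\cite{BR}} If the $Z_i\in[0,1]$ are $k$-wise independent, where $k\ge4$ is even, then
\[
\Pr[Z\ge\EE Z+\Delta]\le8\bigl((k\,\EE Z+k^2)/\Delta^2\bigr)^{k/2}.
\]

(b)~\textup{\cite{Hoeffding}} If the $Z_i\in[0,M]$ are independent, then $\Pr[Z\ge\EE Z+\Delta]\le\exp(-2\Delta^2/(NM^2))$.
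\end{fact}

\section{An Array of Variable-Length Strings}\label{sec:array}
\begin{lemma}\label{lem:array}
Let $\log n\le W=O(\log n)$ be an integer and let $m,S\le\poly(n)$. Consider an array of $m$ binary strings, initially empty, each of length at most $W$, whose total length never exceeds $S$. The array can be kept in $S+O(m\log W+W^4)$ bits so that reading or replacing a string takes constant time, deterministically.
\end{lemma}
\begin{proof}
Divide the indices into $\lceil m/W^4\rceil$ groups of at most $W^4$ consecutive indices. For each group and each $\ell\in\{1,\dots,W\}$, keep a stack of the strings of length $\ell$ in that group. Tag each string with its index within the group. The items of a stack have equal length and are packed without gaps. A directory records, for each index, the length of its string and its position in its stack. The tags and the directory take $O(m\log W)$ bits. A string is read by following its directory entry. To remove a string, overwrite it with the top item of its stack, correct the directory entry named by that item's tag, and pop the stack. To replace a string, remove it, push the new string (if nonempty) on the appropriate stack, and update the directory.

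It remains to lay out the stacks in memory. Each stack has $O(W^5)$ bits. Cut it into pages of $W^3$ bits, drawn from a common pool whose unused pages form a linked list. Give each stack a height counter and a fixed table of $O(W^2)$ page pointers, each of $O(W)$ bits. An item meets at most two pages, and a push or pop takes or returns at most one page. Hence all of these operations take constant time. A stack spends $O(W^3)$ bits on its table and on the unused part of its last page. Over all $W\lceil m/W^4\rceil$ stacks, this is $O(m+W^4)$ bits. The stated amount of memory therefore always suffices.
\end{proof}

\section{Dictionary for Multisets}\label{sec:dict}
We now prove Theorem~\ref{thm:dict}. Set
\[
\lambda\triangleq\lceil\log^{1/5}n\rceil,\qquad T\triangleq\lambda^{10}=\Theta(\log^2n).
\]
The first level consists of $m$ bins. A bin holds at most $K$ distinct elements, each of multiplicity at most $T$. The number $m$ is a power of two, chosen together with $K$ as follows:
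\[
\begin{array}{lll}
\text{if } L\le\lambda^2 \text{ (dense):} & n/\lambda\le m<2n/\lambda, & K\triangleq10\lambda^2;\\[3pt]
\text{if } L>\lambda^2 \text{ (sparse):} & n\lambda\le m<2n\lambda, & K\triangleq10.
\end{array}
\]
The two settings differ only in these parameters and in the encoding of a bin. In both, $m\le u$, and, using~\eqref{eq:B},
\begin{equation}\label{eq:par}
\frac nm\le\frac K{10\lambda}\qquad\text{and}\qquad m\le\frac{2\BB}\lambda .
\end{equation}
The first inequality says that bins are rarely full. The second says that we can afford $O(\log\log n)$ extra bits per bin.

\subsection{Hash Functions}
Let $R\triangleq u/m$, and let $g$ be the power of two with $\sqrt n\le g<2\sqrt n$. Split the bits of an element as $x=(a,b,r)\in[g]\times[m/g]\times[R]$. Choose, independently of one another,
\begin{itemize}
\item an $(8c+4)$-wise independent function $F:[m/g]\times[R]\to[g]$, and
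\item for each $p\in[g]$, an $11$-wise independent function $F_p:[R]\to[m/g]$.
\end{itemize}
The \emph{part} of $x$ is $p\triangleq a\oplus F(b,r)$, its \emph{remainder} is $r$, and its bin is
\[
\bin(x)\triangleq\bigl(p,\ b\oplus F_p(r)\bigr)\in[g]\times[m/g].
\]
From $\bin(x)$ and $r$ one recovers first $b$ and then $a$. Thus distinct elements of the same bin have distinct remainders, and a bin needs to store only remainders.

\subsection{The First Level of the Dictionary}
\begin{definition}[small multiset]
A multiset over $[R]$ is \emph{small} if its support has at most $K$ elements and all its multiplicities are at most $T$.
\end{definition}

Each bin stores a small multiset of remainders. Let $S\triangleq\BB$ in the dense setting and $S\triangleq nL+n\lceil\log T\rceil$ in the sparse setting.

\begin{claim}\label{claim:code}
Small multisets can be encoded as strings of $O(\log n)$ bits, with the empty multiset encoded as the empty string, so that:
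(i)~With a table of $n^{o(1)}$ bits, one can in constant time read the multiplicity of a given remainder. One can also in constant time set it to a given value, or report that the result would not be small.
(ii)~The codes of $m$ small multisets of total cardinality at most $n$ have total length at most $S$.
\end{claim}
\begin{proof}
In the sparse setting, list the at most $10$ pairs (remainder, multiplicity). A pair takes $\log R+\lceil\log T\rceil\le L+\lceil\log T\rceil$ bits, and there are at most $n$ pairs in all. Both properties follow.

In the dense setting, $R\le\lambda2^{\lambda^2}$. The number of small multisets is therefore at most
\[
(RT+1)^K=2^{O(\lambda^4)}=n^{o(1)}.
\]
Order them by nondecreasing cardinality. Encode the $i$th one ($i\ge1$) by the binary representation of $i$ without its leading $1$; this takes $\lfloor\log i\rfloor$ bits. For (i), tabulate the answers for all triples of a code, a remainder and a value in $\{0,\dots,T\}$. A value above $T$ is rejected at once.

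For (ii), note that exactly $\binom{R+s}{s}$ multisets over $[R]$ have cardinality at most $s$. So a small multiset of cardinality $s$ has a code of length at most $\log\binom{R+s}{s}$. If the cardinalities are $s_1,\dots,s_m$, with sum $s\le n$, then the total length is at most
\[
\log\prod_{j=1}^m\binom{R+s_j}{s_j}\le\log\binom{mR+s}{s}\le\BB .
\]
Here we used $\binom{\alpha}{\beta}\binom{\alpha'}{\beta'}\le\binom{\alpha+\alpha'}{\beta+\beta'}$ and $mR=u$.
\end{proof}

The first level is the array of the $m$ codes, stored by Lemma~\ref{lem:array}. By Claim~\ref{claim:code}(ii), this array never runs out of memory, whatever the hash functions are.

\subsection{The Spare}
The spare is the hash table of Fact~\ref{fact:table}, with capacity $n_S\triangleq\lceil3n/T\rceil$ and $d=2c+2$. Its keys are elements, and its values are their multiplicities.

\runin{Operations.}
A query for $x$ looks in $\bin(x)$ and in the spare. It returns the multiplicity it finds, or $0$ if $x$ is in neither. An update of $x$ has three steps:
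\begin{enumerate}
\item Query $x$, and add or subtract one to obtain the new multiplicity $j$.
\item Erase $x$ entirely from its bin or from the spare, if it is present.
\item If $j>0$, store $x$ with multiplicity $j$. Store it in its bin if the bin remains small, and in the spare otherwise.
\end{enumerate}
The dictionary \emph{overflows} if the spare exceeds its capacity or fails to meet the guarantee of Fact~\ref{fact:table}. Barring overflow, every operation takes constant time, which is property~(2).

\begin{definition}[crowded element]
Let $x\in\sigma_t$, and let $\tau\le t$ be the time of the last update of $x$. We call $x$ \emph{crowded at time $t$} if at least $K$ elements of $\sigma_\tau\setminus\{x\}$ are hashed to $\bin(x)$.
\end{definition}

An element and its multiplicity stay where they are between its updates. Step~3 therefore maintains the following.

\begin{invariant}\label{inv}
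At time $t$, the stored elements are exactly those of $\sigma_t$. Each $x\in\sigma_t$ is stored with multiplicity $\MM_t(x)$, either in its bin or in the spare but not in both. If $x$ is in the spare, then $\MM_t(x)>T$ or $x$ is crowded at time $t$.
\end{invariant}

\subsection{Overflow Analysis}
Fix a sequence of at most $n^c$ operations. This fixes the sets $\sigma_t$ and the times of all updates. Call $F$ \emph{balanced} if, for every $t$, each part contains at most $2n/g$ elements of $\sigma_t$.

\begin{claim}\label{claim:balanced}
The function $F$ is balanced with probability $1-O(n^{-c-1/2})$.
\end{claim}
\begin{proof}
Fix $t$ and $p$. The number of elements of $\sigma_t$ in part $p$ is the sum, over all $(b,r)$, of the indicators of the events $(p\oplus F(b,r),\,b,\,r)\in\sigma_t$. These indicators are $(8c+4)$-wise independent, and their sum has mean $|\sigma_t|/g\le n/g$. Apply Fact~\ref{fact:tail}(a) with $\Delta=n/g>\sqrt n/2$. The sum exceeds $2n/g$ with probability $O(\Delta^{-(4c+2)})=O(n^{-2c-1})$. A union bound over the at most $n^cg$ pairs $(t,p)$ finishes the proof.
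\end{proof}

\begin{claim}\label{claim:crowded}
Fix a balanced $F$ and a time $t$. With probability at least $1-\exp(-g/(2T^2))$ over $F_0,\dots,F_{g-1}$, at most $2n/T$ elements are crowded at time $t$.
\end{claim}
\begin{proof}
Let $x\in\sigma_t$ lie in part $p$, and let $\tau$ be the time of its last update. Let $X$ be the set of elements of $\sigma_\tau\setminus\{x\}$ in part $p$, so $|X|\le2n/g$. Only elements of part $p$ can be hashed to $\bin(x)$.

Any ten elements of $X$ are all hashed to $\bin(x)$ with probability at most $(g/m)^{10}$. Indeed, consider these ten together with $x$. If two of the eleven have the same remainder, then they lie in different bins, and the probability is $0$. Otherwise the eleven relevant values of $F_p$ are independent and uniform in $[m/g]$.

If $x$ is crowded, then at least $\binom K{10}\ge(K/10)^{10}$ ten-element subsets of $X$ lie in $\bin(x)$. By Markov's inequality and~\eqref{eq:par},
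\[
\Pr[x\text{ is crowded}]\le\frac{(2n/g)^{10}}{10!}\Bigl(\frac gm\Bigr)^{10}\Bigl(\frac{10}K\Bigr)^{10}
=\frac{2^{10}}{10!}\Bigl(\frac{10n}{mK}\Bigr)^{10}\le\frac1{\lambda^{10}}=\frac1T .
\]

Let $Z_p$ be the number of elements of part $p$ that are crowded at time $t$. We have shown that $\EE\sum_pZ_p\le n/T$. Each $Z_p$ lies in $[0,2n/g]$ and depends only on $F_p$, so these $g$ variables are independent. Fact~\ref{fact:tail}(b) with $\Delta=n/T$ gives the claim.
\end{proof}

At any time, at most $n/T$ elements have multiplicity above $T$. Suppose for the moment that the spare is unbounded and never fails. By Invariant~\ref{inv}, Claims~\ref{claim:balanced} and~\ref{claim:crowded}, and a union bound over $t$, it never holds more than $3n/T\le n_S$ elements, except with probability
\[
O(n^{-c-1/2})+n^c\exp(-g/(2T^2))=o(n^{-c}).
\]
Now fix hash functions for which this bound on the spare holds. They determine a sequence of $O(n^c)$ operations on the spare. This sequence respects the capacity and does not depend on the spare's own random choices. Since $n_S^{\,d}\ge n^{c+1}$, Fact~\ref{fact:table} shows that the actual spare fails on it with probability at most $n^{-c-1}$. The total overflow probability is below $n^{-c}$, which is property~(1).

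\subsection{Space Analysis}
By Lemma~\ref{lem:array}, the first level takes $S+O(m\log\log n)$ bits. We have $m\le2\BB/\lambda$ by~\eqref{eq:par}. Moreover, $S\le\BB+O(\BB\log\log n/\lambda^2)$: in the dense setting $S=\BB$, and in the sparse setting $nL\le\BB$ and $n\le\BB/\lambda^2$.

The spare takes $O(n_S\log n)=O(n/\log n)$ bits. The hash functions and the tables take $O(\sqrt n\log n)$ bits. As $\BB\ge n$, the total is
\[
\Bigl(1+O\Bigl(\frac{\log\log n}{\lambda}\Bigr)\Bigr)\BB .
\]
Together with~\eqref{eq:B}, this gives property~(3), and Theorem~\ref{thm:dict} is proved.\qed

\section{The Counting Filter}\label{sec:filter}
We apply the reduction of~\cite{CFGMW} in the same way as~\cite{BE}. Let $u'$ be the least power of two that is at least $n/\eps$, so $n\le u'\le u$. Choose a pairwise independent $h:\UU\to[u']$. Perform each operation for $x$ on $h(x)$, in a dictionary over $[u']$ given by Theorem~\ref{thm:dict}. For every fixed $h$ this is a legal sequence of operations, so properties (1) and (2) carry over. The space bound follows from $\log(u'/n)\le\log(1/\eps)+1$.

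A query for $x$ at time $t$ returns $\sum_{y:\,h(y)=h(x)}\MM_t(y)\ge\MM_t(x)$. The inequality is strict only if another element of $\sigma_t$ collides with $x$, which has probability at most $n/u'\le\eps$. This proves Corollary~\ref{cor:filter}.\qed

\end{document}
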